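\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker} \DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fdmod}{mod} \DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Fac}{Fac} \DeclareMathOperator{\rk}{rk}

\newcommand{\Bcal}{\mathcal{B}} \newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}} \newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}} \newcommand{\Hcal}{\mathcal{H}}
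\newcommand{\Kcal}{\mathcal{K}} \newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}} \newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}} \newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\K}{\mathbb{K}} \newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}} \newcommand{\Se}{\mathbb{S}}
\newcommand{\ra}{\rightarrow}
\numberwithin{equation}{section}

\begin{document}
\title[{t}-structures beyond length hearts]{{t}-structures for piecewise hereditary algebras beyond length hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all t-structures on the bounded derived category of a piecewise hereditary algebra over an arbitrary field. Each of them is obtained, in a canonical way, by gluing tilts at torsion pairs along recollements by derived categories of piecewise hereditary algebras. This extends a theorem of Liu and Vit\'oria on length hearts. We deduce that a bounded t-structure induces a derived equivalence if and only if the Serre functor is right t-exact, as Sun conjectured for weighted projective lines. We also determine the algebras for which every bounded t-structure comes from a nontrivial recollement.
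\end{abstract}
\maketitle

\section{Introduction}

There are two standard ways of building a t-structure from simpler data. One can glue t-structures along a recollement, as Beilinson, Bernstein and Deligne did to define perverse sheaves (\cite{BBD}); following \cite{LV}, we call this BBD-induction. Or one can tilt an abelian category at a torsion pair, as in the work of Happel, Reiten and Smal{\o} (\cite{HRS}). Given a triangulated category, one would like to know which of its t-structures these two operations account for.

Liu and Vit\'oria (\cite{LV}) studied the first operation for a piecewise hereditary algebra $A$. They proved that a bounded t-structure on $\Dcal^b(A)$ whose heart is a length category is induced from a recollement by derived categories of piecewise hereditary algebras, one of which is a division ring. They also observed that the hypothesis on the heart cannot simply be omitted, as the heart $\coh\mathbb{P}^1$ for the Kronecker algebra shows.

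Other hearts have since been treated in two cases. Stanley and van Roosmalen (\cite{SR1}) described all t-structures for a hereditary algebra by chains of wide subcategories and torsion pairs. Their theorem requires every coreflective wide subcategory to generate an admissible subcategory, and this fails on every weighted projective line, already for the torsion sheaves. Sun (\cite{Sun}), extending the case of $\mathbb{P}^1$ in \cite{GKR}, described the bounded t-structures for domestic and tubular weighted projective lines over an algebraically closed field. This left out the wild weighted projective lines and, over other fields, the tubular and wild exceptional curves.

The same gap occurs in a related problem. If the inclusion of a heart extends to a derived equivalence, then the Serre functor is right t-exact. The converse was proved for hereditary algebras in \cite{SR2} (see also \cite{HH}), and for domestic and tubular weighted projective lines in \cite{Sun}. Sun conjectured that it holds for all weighted projective lines.

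In this paper we settle both problems for all piecewise hereditary algebras over any field. Our main result (Theorem \ref{main}) says that every t-structure on $\Dcal^b(A)$, bounded or not, is an iterated BBD-induction of shifted tilts at cotilting torsion pairs, with at most two trivial t-structures added in the unbounded case. The data of this induction are unique and can be chosen freely. From this we derive the Serre functor criterion, and with it Sun's conjecture (Theorem \ref{serre}). Finally we find the exact range in which the tilts can be reduced further (Theorem \ref{sharp}). For $A$ connected with $r\geq2$ simple modules, every bounded t-structure is induced from a nontrivial recollement if and only if $A$ is derived equivalent to a hereditary algebra which is of finite type, or is tame with $r\geq 3$.

The shape of the classification is due to Stanley and van Roosmalen. Our data are dual to theirs, and Lemma \ref{Wn}(1),(2) is dual to their analysis of narrow subcategories. The new point is that their hypothesis becomes true when one works with coaisles: every \emph{reflective} wide subcategory of sheaves generates an admissible subcategory. The case distinction in our proof of this is close to the dichotomy for thick subcategories found, over algebraically closed fields, by Elagin (\cite{E}; see also \cite{Ch}). We do not attempt to list the torsion pairs themselves.

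Section 2 fixes notation and collects known facts. Section 3 proves the admissibility statement, and section 4 contains the classification. Derived equivalences are treated in section 5. In section 6 we decide when all bounded t-structures are induced, and we show that there is no Jordan--H\"older theorem for t-structures.

\section{Preliminaries}

Throughout, $\K$ is a field, $(-)^*$ is the $\K$-dual, $A$ is a finite dimensional piecewise hereditary $\K$-algebra and $\Dcal=\Dcal^b(A)$. We assume that $A$ is connected. This is harmless, because a t-structure on a product is a product of t-structures (\cite[Lemma 4.1]{LV}). We write $\Se$ for the Serre functor of $\Dcal$ and put $\tau=\Se[-1]$. For subcategories $\Ycal$ and $\Zcal$, the class $\Ycal*\Zcal$ consists of the middle terms of triangles $Y\ra X\ra Z\ra Y[1]$ with $Y\in\Ycal$ and $Z\in\Zcal$. Orthogonals $\Ycal^\perp$ and ${}^\perp\Ycal$ are taken with respect to morphisms of all degrees.

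\subsection{Recollements}
A thick subcategory $\Ycal$ is \emph{right admissible} if its inclusion $i_*$ has a right adjoint $i^!$, that is, if $\Dcal=\Ycal*\Ycal^\perp$. It is \emph{left admissible} if $\Dcal={}^\perp\Ycal*\Ycal$. Since $A$ has finite global dimension, either condition gives $\Ycal$ a strong generator. Then $\Ycal$ is saturated (\cite[Theorem 1.3]{BV}) and so satisfies both conditions (\cite{BK}); we call it \emph{admissible}. In this case $\Ycal$ has a Serre functor and $\Ycal^\perp=\tau({}^\perp\Ycal)$.

Recollements of $\Dcal$ correspond to admissible subcategories $\Ycal$. The outer terms are $\Ycal$ and $\Dcal/\Ycal\cong\Ycal^\perp$, and $j_*j^*$ is the projection onto $\Ycal^\perp$. The recollement is \emph{nontrivial} if $0\neq\Ycal\neq\Dcal$.

An object is \emph{exceptional} if it is indecomposable without self-extensions. If $E$ is exceptional, then $E^\perp\cong\Dcal^b(B)$ for a piecewise hereditary algebra $B$ (\cite{AKL}, as recalled in \cite[Proposition 6.2]{LV}). Moreover, $\Dcal^b(B)$ is generated by an exceptional sequence. Iterating these two facts gives the following.

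\begin{lemma}\label{perp}
Let $\Ycal$ be admissible. If one of $\Ycal$ and $\Ycal^\perp$ is generated by an exceptional sequence, then both are, and both are equivalent to bounded derived categories of piecewise hereditary algebras.
\end{lemma}

\subsection{t-structures}
For a t-structure $T=(\Dcal^{\leq0},\Dcal^{\geq0})$ we write $\Bcal$ for the heart, $\tau_{\leq n}$ and $\tau_{\geq n}$ for the truncations, and $H^n\colon\Dcal\ra\Bcal$ for the cohomological functors.

Let $\Ycal$ be admissible. Given t-structures on $\Ycal$ and $\Ycal^\perp$, their \emph{BBD-induction} is the t-structure with coaisle $\Ycal^{\geq0}*(\Ycal^\perp)^{\geq0}$. A t-structure $T$ arises in this way if and only if $j_*j^*$ is left t-exact, and we then call it \emph{compatible with} $\Ycal$. The two given coaisles are recovered as $\Ycal\cap\Dcal^{\geq0}$ and $\Ycal^\perp\cap\Dcal^{\geq0}$. The induced t-structure is bounded, or has a length heart, exactly when both given ones do. For all this see \cite[1.4]{BBD} and \cite[Section 3]{LV}. The next lemma is well known; compare \cite{AST,Sun,KLP}.

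\begin{lemma}\label{compat}
A t-structure $T$ is compatible with an admissible subcategory $\Ycal$ if and only if $\Ycal$ is closed under truncation and $\Ycal\cap\Bcal$ is a Serre subcategory of $\Bcal$. In particular, let $E$ be exceptional.
\begin{enumerate}
\item If $E$ is a simple object of $\Bcal$, then $T$ is compatible with $\thick E$.
\item If $E\in\Dcal^{\leq0}$ and $\Hom(E,\Dcal^{\leq-1})=0$, then $T$ is compatible with $E^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ is compatible with $\Ycal$, then $\Ycal$ is the kernel of the t-exact functor $j^*$, and the conditions follow. Conversely, let $X\in\Dcal^{\geq0}$. Then $i^!X\in\Dcal^{\geq0}$ by adjunction, so $Q=j_*j^*X$ lies in $\Dcal^{\geq-1}$. The subobject $H^{-1}Q$ of $H^0i^!X$ lies in $\Ycal$. Hence the truncation map $(H^{-1}Q)[1]\ra Q$ vanishes, and $Q\in\Dcal^{\geq0}$. Statement (1) is now clear. In (2) we have $\Hom(E,X)=\Hom(E,H^0X)$ for all $X$, and $\Hom(E,-)$ is exact on $\Bcal$.
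\end{proof}

The \emph{HRS-tilt} at a torsion pair $(\Tcal,\Fcal)$ in an abelian category $\Ccal$ is the bounded t-structure on $\Dcal^b(\Ccal)$ with heart $\Fcal[1]*\Tcal$. In this heart $\Fcal[1]$ is closed under quotients and $\Tcal$ under subobjects. Every t-structure whose coaisle lies between the standard coaisle and its shift by $[1]$ is an HRS-tilt (\cite[Lemma 1.1.2]{P}). The torsion pair is \emph{cotilting} if every object of $\Ccal$ is a quotient of an object of $\Fcal$.

\subsection{Hereditary categories}\label{her}
By \cite{H,HR} we may write $\Dcal=\Dcal^b(\Hcal)$, where $\Hcal$ is either $\fdmod\Lambda$ for a hereditary algebra $\Lambda$ or $\coh\X$ for an exceptional curve $\X$. We fix such an $\Hcal$. It is noetherian and hereditary.

Every object of $\Dcal$ is a direct sum of shifts of objects of $\Hcal$, and the cone of a morphism $f$ in $\Hcal$ is $\Coker f\oplus(\Ker f)[1]$. Thick subcategories of $\Dcal$ correspond to \emph{wide} subcategories of $\Hcal$, that is, those closed under kernels, cokernels and extensions (\cite{Bru}). We write $\Dcal_\Wcal\cong\Dcal^b(\Wcal)$ for the thick subcategory belonging to $\Wcal$, and $\Wcal^\perp$ for $\Hcal\cap\Dcal_\Wcal^\perp$. The class of quotients of objects of $\Ccal$ is denoted by $\Fac\Ccal$.

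The functor $\Ext^1$ is right exact in each variable. This has the following standard consequences; for the first two see \cite[Section 4]{HRi}.
\begin{itemize}
\item[(H1)] For a morphism $X\ra Y$ in $\Hcal$ with image $I$ there is an exact sequence $0\ra X\ra I\oplus J\ra Y\ra0$.
\item[(H2)] Finitely many non-isomorphic indecomposable objects of $\Hcal$ on which $\Ext^1$ vanishes can be ordered into an exceptional sequence. So their number is at most the rank of $K_0(\Dcal)$.
\item[(H3)] If $\Ccal\subset\Hcal$ is closed under extensions, then so is $\Fac\Ccal$.
\end{itemize}
By (H2), a wide subcategory has only finitely many indecomposable projective or injective objects.

Let $\Dcal_\Wcal$ be admissible and $M\in\Hcal$. Every nonzero summand of $i^!M$ maps nontrivially to $M$. Hence $i^!M=K\oplus K'[-1]$ and $j_*j^*M=Q\oplus Q'[1]$, with $K,K'\in\Wcal$ and $Q,Q'\in\Wcal^\perp$, and there is an exact sequence
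\begin{equation}\label{five}
0\ra Q'\ra K\ra M\ra Q\ra K'\ra0 .
\end{equation}
Since $\Ext^1(\Wcal,\Wcal^\perp)=0$, the object $Q'$ is projective in $\Wcal^\perp$ and $K'$ is injective in $\Wcal$.

\subsection{Exceptional curves}
For $\Hcal=\coh\X$ we use the following facts (\cite{LP,Ku,AK}). Objects of finite length are called \emph{torsion sheaves} and form the subcategory $\Hcal_0$. A \emph{bundle} is an object without simple subobjects.
\begin{itemize}
\item[(C1)] The functor $\tau$ restricts to an autoequivalence of $\Hcal$.
\item[(C2)] The quotient $\Hcal/\Hcal_0$ is semisimple with one simple object, and length in it defines the rank $\rk$. We have $\Ext^1(E,\Hcal_0)=0$ for every bundle $E$, so each object is the direct sum of a bundle and a torsion sheaf.
\item[(C3)] The category $\Hcal_0$ is a coproduct of tubes. A tube is uniserial, and its simple objects form a finite $\tau$-orbit, which is a single object for almost all tubes. A nonzero bundle has a simple quotient in every tube.
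\end{itemize}

\section{Reflective subcategories and recollements}

In this section we show that the subcategories of $\Hcal$ cut out by a coaisle give rise to recollements. A subcategory of $\Hcal$ is \emph{reflective} if its inclusion has a left adjoint.

\begin{lemma}\label{gen}
Let $E$ be a nonzero bundle in $\coh\X$. Any finite list of simple sheaves, repetitions allowed, occurs among the composition factors of some torsion quotient of $E$. The subobjects of $E$ generate $\Dcal$ as a thick subcategory.
\end{lemma}

\begin{proof}
Let $0\ra E_1\ra E\ra S\ra0$ be exact with $S$ simple. The sequence does not split, so $\Hom(E_1,\tau S)=\Ext^1(S,E_1)^*\neq0$ and $\tau S$ is a quotient of $E_1$. Repeating this and using (C3) gives the first claim. Thus the thick subcategory in question contains $\Hcal_0$. It also contains a subobject of $E$ of rank one, so it is $\Dcal$ by (C2).
\end{proof}

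\begin{proposition}\label{adm}
Let $\Vcal\subset\Hcal$ be reflective and closed under extensions. Then $\Ycal=\thick\Vcal$ is admissible, and it is generated by an exceptional sequence.
\end{proposition}

\begin{proof}
\emph{Case 1: $\Hcal=\fdmod\Lambda$, or $\Hom(\Vcal,E)=0$ for some nonzero bundle $E$.}
There is then an object $G\in\Hcal$ with $\thick G=\Dcal$ and $\Ext^1(G,\Vcal)=0$. For modules take $G=\Lambda$. For sheaves, Serre duality gives $\Ext^1(G',\Vcal)=0$ for every subobject $G'$ of $\tau^{-1}E$. By Lemma \ref{gen} these subobjects generate $\Dcal$. Finitely many of them suffice to generate $A$, and we let $G$ be their direct sum.

Let $G\ra P$ be the reflection of $G$ in $\Vcal$, and let $N\in\Vcal$. In an exact sequence $0\ra N\ra N'\ra P\ra0$ we have $N'\in\Vcal$, and $G\ra P$ lifts to $N'$. The lift factors through $P$, which splits the sequence. Hence $\Ext^1(P,N)=0$, and $G\ra P$ induces an isomorphism on $\Hom(-,N[i])$ for all $i$. So its cone lies in ${}^\perp\Ycal$, and the thick subcategory ${}^\perp\Ycal*\Ycal$ contains $G$. Thus $\Ycal$ is admissible, and it is generated by the projection $P$ of $G$. As $\Ext^1(P,P)=0$, we conclude by (H2).

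\emph{Case 2: $\Hcal=\coh\X$, and every nonzero bundle receives a nonzero map from $\Vcal$.}
Let $\Wcal=\Hcal\cap\Ycal$, let $\Ecal$ be the class of bundles in $\Wcal$, and put
\[\Zcal=\{C\in\Hcal:\Hom(\Ecal,C)=0\}.\]
By (C2), every nonzero bundle receives a nonzero map from $\Ecal$. Hence $\Zcal$ is a Serre subcategory of $\Hcal_0$, and $\Zcal\subset\Ecal^\perp$. By (C3), each tube has a simple object outside $\Zcal$. Therefore $\Zcal$ has only finitely many indecomposable objects.

Since $\Hcal$ is noetherian, each $X\in\Hcal$ has a largest subobject $X_1$ in $\Fac\Ecal$, and $X/X_1\in\Zcal$ by (H3). We claim that $X_1\in\Ecal$ if $X$ is a bundle. Write $X_1=N/L$ with $N\in\Ecal$, and let $L_1$ be the largest subobject of $L$ in $\Fac\Ecal$. Then $N/L_1$ is the cokernel of a morphism in $\Wcal$, so it lies in $\Wcal$. It is an extension of the bundle $X_1$ by the torsion sheaf $L/L_1$. By (C2), $X_1$ is a direct summand of it, which proves the claim.

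Thus the thick subcategory $(\thick\Ecal)*\Dcal_\Zcal$ contains all bundles, and it equals $\Dcal$ by Lemma \ref{gen}. It follows that $\Ycal=(\thick\Ecal)*\Ycal_0$, where $\Ycal_0=\Ycal\cap\Dcal_\Zcal$. Up to shift $\Ycal_0$ has finitely many indecomposable objects. So it is contravariantly finite, and hence right admissible, in $\Dcal_\Zcal$ (\cite[1.3]{KV}). Consequently
\[\Dcal=(\thick\Ecal)*\Ycal_0*(\Ycal_0^\perp\cap\Dcal_\Zcal)=\Ycal*\Ycal^\perp ,\]
and $\Ycal$ is admissible. The wide subcategory $\Wcal^\perp$ consists of torsion sheaves, and it is reflective, the reflection being the map $M\ra Q$ in \eqref{five}. By Case 1, $\Ycal^\perp$ is generated by an exceptional sequence. Now apply Lemma \ref{perp}.
\end{proof}

If $\Ycal$ is admissible, then $\Hcal\cap\Ycal$ is reflective and generates $\Ycal$. So we obtain the following, which for weighted projective lines over an algebraically closed field is contained in \cite{E}.

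\begin{corollary}\label{chains}
Every admissible subcategory of $\Dcal$ is generated by an exceptional sequence and is equivalent to the bounded derived category of a piecewise hereditary algebra. The length of a strictly monotone chain of admissible subcategories is at most the rank of $K_0(\Dcal)$.
\end{corollary}

\section{t-structures for piecewise hereditary algebras}

Let $T$ be any t-structure in $\Dcal$. For $n\in\Z$ put
\[\Vcal_n=\Hcal\cap\Dcal^{\geq n},\qquad \Wcal_n=\Vcal_{n-1}\cap\Fac\Vcal_n .\]
Then $\Vcal_n\subset\Wcal_n\subset\Vcal_{n-1}$, and $\Dcal^{\geq0}$ consists of the finite direct sums of objects $M[n]$ with $M\in\Vcal_n$.

\begin{lemma}\label{Wn}
The following hold for all $n$.
\begin{enumerate}
\item If $f\colon N\ra M$ is a morphism with $N\in\Vcal_n$ and $M\in\Vcal_{n-1}$, then $\Ker f\in\Vcal_n$ and $\Coker f\in\Vcal_{n-1}$.
\item The subcategory $\Wcal_n$ is wide, and each $X\in\Wcal_n$ fits into an exact sequence $0\ra N\ra N'\ra X\ra0$ with $N,N'\in\Vcal_n$.
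\item The subcategory $\Dcal_{\Wcal_n}=\thick\Vcal_n$ is admissible.
\item If $M\in\Vcal_{n-1}$ and $\Wcal=\Wcal_n$, then $Q'=0$ and $Q\in\Vcal_{n-1}$ in \eqref{five}.
\item The t-structure $T$ is compatible with $\Dcal_{\Wcal_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The object $\Ker f\oplus(\Coker f)[-1]$ lies in $M[-1]*N\subset\Dcal^{\geq n}$.

(2) The exact sequence comes from (1), and $\Wcal_n$ is closed under extensions by (H3). Let $f\colon X\ra X'$ be a morphism in $\Wcal_n$, and let $g\colon N\ra X'$ be its composite with an epimorphism $N\ra X$, where $N\in\Vcal_n$. By (1), $\Coker f=\Coker g$ lies in $\Vcal_{n-1}$, and it clearly lies in $\Fac\Vcal_n$. Also $\Ker f$ is a quotient of $\Ker g\in\Vcal_n$, and $\Ker f\in\Vcal_{n-1}$ by (1) for $n-1$.

(3) Let $M\in\Hcal$. Every nonzero summand of $\tau_{\geq n}M$ receives a nonzero map from $M$, so $\tau_{\geq n}M=P\oplus P'[1]$ with $P\in\Vcal_n$ and $P'\in\Hcal$. Then $M\ra P$ is a reflection in $\Vcal_n$, and Proposition \ref{adm} applies.

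(4) Choose an epimorphism $N\ra K$ with $N\in\Vcal_n$. By (1), the kernel of $N\ra M$ lies in $\Vcal_n$, and it maps onto $Q'$. Moreover $Q'\in\Vcal_{n-1}$, by (1) for $n-1$. Thus $Q'\in\Wcal_n\cap\Wcal_n^\perp=0$. Finally, $Q$ is an extension of $K'\in\Vcal_{n-1}$ by $\Coker(N\ra M)\in\Vcal_{n-1}$.

(5) We must show that $j_*j^*M\in\Dcal^{\geq m}$ for $M\in\Vcal_m$. For $m\geq n$ this object is zero, and for $m=n-1$ we use (4). For $m\leq n-2$ it lies in $M*(K[1]\oplus K')$, and $K[1]\oplus K'\in\Dcal^{\geq n-2}$.
\end{proof}

\begin{definition}
A \emph{gluing datum} consists of
\begin{itemize}
\item a chain $\cdots\supset\Wcal_n\supset\Wcal_{n+1}\supset\cdots$ of wide subcategories of $\Hcal$, indexed by $\Z$, such that each $\Dcal_{\Wcal_n}$ is admissible;
\item for each $n$, a cotilting torsion pair $(\Tcal_n,\Fcal_n)$ in $\Ccal_n=\Wcal_n\cap\Wcal_{n+1}^\perp$.
\end{itemize}
\end{definition}

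By Corollary \ref{chains} the chain is constant for $n\gg0$ and for $n\ll0$, say with values $\Wcal_\infty$ and $\Wcal_{-\infty}$. So it is a finite filtration of $\Dcal$ by admissible subcategories, with factors
\[\Dcal_{\Wcal_\infty},\qquad \Dcal_{\Ccal_n}\cong\Dcal^b(\Ccal_n),\qquad \Dcal_{\Wcal_{-\infty}}^\perp .\]
On the first factor we take the t-structure whose coaisle is everything, and on the last the one whose coaisle is zero. On $\Dcal^b(\Ccal_n)$ we take the shifted HRS-tilt with heart $\Fcal_n[n]*\Tcal_n[n-1]$. Its coaisle $\Kcal_n$ consists of the direct sums of objects of $\Fcal_n[n]$ and of $\Ccal_n[m]$ for $m<n$. Iterated BBD-induction yields the \emph{t-structure of the datum}. For $a\ll0\ll b$, its coaisle is
\begin{equation}\label{coaisle}
\Dcal^{\geq0}=\Dcal_{\Wcal_\infty}*\Kcal_b*\Kcal_{b-1}*\cdots*\Kcal_a .
\end{equation}
We can now state the main result.

\begin{theorem}\label{main}
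Let $A$ be a connected piecewise hereditary algebra over a field. Every t-structure in $\Dcal^b(A)$ is the t-structure of a unique gluing datum. All the recollements involved are recollements by bounded derived categories of piecewise hereditary algebras. The t-structure is bounded if and only if $\Wcal_\infty=0$ and $\Wcal_{-\infty}=\Hcal$.
\end{theorem}

\begin{proof}
\emph{Existence.} Given $T$, take the chain $(\Wcal_n)$ of Lemma \ref{Wn} and put $\Fcal_n=\Vcal_n\cap\Ccal_n$. By part (5) of that lemma, $T$ is the iterated induction of t-structures on the factors, whose coaisles are the intersections of the factors with $\Dcal^{\geq0}$. Since $\Wcal_\infty\subset\Vcal_m\subset\Wcal_{-\infty}$ for all $m$, the coaisle is everything on the first factor and zero on the last. Since $\Ccal_n\subset\Vcal_{n-1}$ and $\Ccal_n\cap\Vcal_{n+1}=0$, the coaisle on $\Dcal^b(\Ccal_n)$ is $\Kcal_n$. Hence this t-structure is a shifted HRS-tilt, at a torsion pair with torsion-free class $\Fcal_n$.

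To see that this pair is cotilting, let $X\in\Ccal_n$ and choose $0\ra N\ra N'\ra X\ra0$ with $N,N'\in\Vcal_n$. The projection onto $\Dcal_{\Wcal_{n+1}}^\perp$ fixes $X$, and by Lemma \ref{Wn}(4) it sends $N$ and $N'$ into $\Fcal_n$. The resulting triangle is a short exact sequence, which presents $X$ as a quotient of an object of $\Fcal_n$.

\emph{Uniqueness.} Let $T$ be the t-structure of an arbitrary datum $(\Wcal_n,\Fcal_n)$, and put $\Vcal_n=\Hcal\cap\Dcal^{\geq n}$. Since $\Dcal^{\geq0}\cap\Dcal_{\Ccal_n}=\Kcal_n$, we have $\Fcal_n=\Vcal_n\cap\Ccal_n$ and $\Ccal_n\subset\Vcal_{n-1}$. It remains to show that $\Dcal_{\Wcal_n}=\thick\Vcal_n$. As $\Fcal_n$ generates $\Dcal_{\Ccal_n}$, it suffices to prove
\[\Wcal_{n+1}\subset\Vcal_n\subset\Wcal_n .\]

Let $M\in\Vcal_n$. By \eqref{coaisle}, the projection of $M$ to $\Dcal_{\Wcal_n}^\perp$ is an iterated extension of objects of $\Kcal_k[-n]$ with $k<n$. So it is a sum of objects of $\Hcal[m]$ with $m<0$. It also has the form $Q\oplus Q'[1]$. Hence it vanishes, and $M\in\Wcal_n$.

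The first inclusion holds for $n\gg0$, and we use descending induction. Let $M\in\Wcal_{n+1}$ and consider \eqref{five} for $\Wcal=\Wcal_{n+2}$. By induction $K\oplus K'[-1]\in\Dcal^{\geq n+1}$. We have $Q\in\Ccal_{n+1}\subset\Vcal_n$. The object $Q'$ is projective in $\Ccal_{n+1}$, so it belongs to the cotilting class $\Fcal_{n+1}$, and $Q'[1]\in\Dcal^{\geq n}$. Therefore $M\in\Dcal^{\geq n}$.

All the terms and factors of the filtration are admissible in $\Dcal$, so the second statement follows from Corollary \ref{chains}. The last statement holds because HRS-tilts are bounded, whereas a trivial t-structure on a nonzero category is not.
\end{proof}

If only one factor is nonzero, there is nothing to glue. This gives a form of \cite[Theorem 6.3]{LV} with no hypothesis on the heart.

\begin{corollary}\label{dich}
A bounded t-structure in $\Dcal^b(A)$ is induced from bounded t-structures along a nontrivial recollement by derived categories of piecewise hereditary algebras, or it is a shift of the HRS-tilt at a cotilting torsion pair in $\Hcal$.
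\end{corollary}

\section{Hearts and derived equivalences}

Let $T$ be a bounded t-structure with heart $\Bcal$. The inclusion of $\Bcal$ extends to a realization functor $\Dcal^b(\Bcal)\ra\Dcal$. By \cite[Proposition 3.1.16]{BBD}, this functor is an equivalence if and only if every morphism $X\ra Y[n]$, with $X,Y\in\Bcal$ and $n>0$, is annihilated by some monomorphism $Y\ra Y'$ in $\Bcal$.

\begin{theorem}\label{serre}
Let $A$ be a piecewise hereditary algebra over a field, and let $T$ be a bounded t-structure in $\Dcal^b(A)$ with heart $\Bcal$. The inclusion of $\Bcal$ extends to a triangle equivalence $\Dcal^b(\Bcal)\ra\Dcal^b(A)$ if and only if $\Se\Dcal^{\leq0}\subset\Dcal^{\leq0}$.
\end{theorem}

The condition is necessary by \cite{SR2}. Indeed, an object $C$ of $\Dcal^b(\Bcal)$ with $H^mC\neq0$ receives a nonzero map from $\Bcal[-m]$, whereas $\Hom(\Bcal[-m],\Se\Bcal)=0$ for $m>0$. For the converse we assume from now on that $\Se$ is right t-exact. Equivalently, $\Se^{-1}$ is left t-exact.

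We use the notation of section 4. Call a morphism $u$ in $\Dcal^{\geq0}$ an \emph{embedding} if $H^0(u)$ is a monomorphism, or equivalently if the cone of $u$ lies in $\Dcal^{\geq0}$. Our aim is to embed every object of $\Dcal^{\geq0}$ into an object of $\Bcal$.

\begin{lemma}\label{emb}
For $M\in\Vcal_n$ there is an embedding $M[n]\ra Z[n]\oplus N[n+1]$ with $Z\in\Fcal_n$ and $N\in\Vcal_{n+1}$.
\end{lemma}

\begin{proof}
Consider \eqref{five} for $\Wcal=\Wcal_{n+1}$. By Lemma \ref{Wn}(4), $K$ is a subobject of $M$ and $Z:=Q$ lies in $\Fcal_n$. Choose $0\ra N\ra N'\ra K\ra0$ with $N,N'\in\Vcal_{n+1}$. The connecting map $K[n]\ra N[n+1]$ has cone $N'[n+1]$, so it is an embedding. It extends to $M[n]$, since $\Ext^1(M,N)\ra\Ext^1(K,N)$ is surjective.

We have $K'[n-1]\in\Dcal^{\geq1}$, so the kernel of $H^0(M[n])\ra H^0(Z[n])$ is the image of $H^0(K[n])$. On this image the map to $H^0(N[n+1])$ is injective.
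\end{proof}

The next lemma is the main step. It replaces the whole of $\Dcal^{\geq1}$ by a single test object.

\begin{lemma}\label{test}
For each $n$ there is an object $G\in\Vcal_{n+1}$ with the following property. If $g\colon Z\ra Z'$ is a morphism in $\Ccal_n$ with $\Hom(g,G)=0$, then $\Hom(g[n],C)=0$ for all $C\in\Dcal^{\geq1}$.
\end{lemma}

\begin{proof}
A morphism $Z'[n]\ra C$ has components of two kinds: elements of $\Ext^1(Z',N)$ with $N\in\Vcal_{n+2}$, and elements of $\Hom(Z',N)$ with $N\in\Vcal_{n+1}$.

Those of the first kind vanish. Indeed, $\Ext^1(Z',N)=\Hom(\tau^{-1}N,Z')^*$, and $\tau^{-1}N=\Se^{-1}N[1]$ lies in $\Dcal^{\geq n+1}$. It has no nonzero summand in $\Hcal[-1]$, because $\Hom(\tau^{-1}N,X[-1])^*=\Ext^2(X,N)=0$ for $X\in\Hcal$. Its summands in $\Hcal$ lie in $\Vcal_{n+1}\subset\Wcal_{n+1}$, and so they have no nonzero maps to $Z'$.

Now let $I$ be the image of a map $Z'\ra N$ with $Z'\in\Ccal_n$ and $N\in\Vcal_{n+1}$. Since $\Ext^1(N,Z')=0$, the sequence in (H1) splits. So each indecomposable summand $I'$ of $I$ is a summand of $Z'$ or of $N$. In the first case $I'\in\Ccal_n$, and $I'$ is projective in $\Ccal_n$ because it is a subobject of $N$. In the second case $I'\in\Wcal_{n+1}$, and $I'$ is injective in $\Wcal_{n+1}$ because it is a quotient of $Z'$. By (H2), only finitely many objects $I'$ occur as $Z'$, $N$ and the map vary.

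Each of them is a subobject of an object of $\Vcal_{n+1}$. Choose one such object for each $I'$, and let $G$ be their direct sum. Then every image $I$ is a subobject of a power of $G$. Hence $\Hom(g,G)=0$ implies $\Hom(g,N)=0$ for all $N\in\Vcal_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{serre}]
We show by descending induction on $n$ that every object of $\Vcal_n[n]$ embeds into an object of $\Bcal$. As $T$ is bounded, $\Vcal_n=0$ for $n\gg0$ by Theorem \ref{main}. By Lemma \ref{emb} and the induction hypothesis, it suffices to treat $Z[n]$ with $Z\in\Fcal_n$.

Take $G$ from Lemma \ref{test} and put $R=\Se^{-1}G[n]$, which lies in $\Dcal^{\geq1}$. Use a basis of $\Hom(R,Z[n])$ to form a triangle
\[R^s\ra Z[n]\xrightarrow{u}X\ra R^s[1].\]
Then $X\in\Dcal^{\geq0}$, the map $u$ is an embedding, and $\Hom(R,u)=0$. By Serre duality, $\Hom(u,G[n])=0$.

Write $X=\bigoplus M_m[m]$ with $M_m\in\Vcal_m$. Only the components of $u$ with $m=n$ or $m=n+1$ can be nonzero, so we may discard the other summands. Applying Lemma \ref{emb} to $M_n$, we obtain an embedding
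\[(g[n],h)\colon Z[n]\ra Z'[n]\oplus N[n+1],\qquad Z'\in\Fcal_n,\ N\in\Vcal_{n+1},\]
in which $g$ factors through the component $Z\ra M_n$ of $u$. Thus $\Hom(g,G)=0$. By Lemma \ref{test}, the composite of $g[n]$ with $Z'[n]\ra\tau_{\geq1}(Z'[n])$ vanishes. So $g[n]$ factors through $B=\tau_{\leq0}(Z'[n])$, which lies in $\Bcal$. The resulting map $Z[n]\ra B\oplus N[n+1]$ is again an embedding, and $N[n+1]$ embeds into an object of $\Bcal$ by induction. This completes the induction. Taking direct sums, every object of $\Dcal^{\geq0}$ embeds into an object of $\Bcal$.

Finally, let $f\colon X\ra Y[n]$ with $X,Y\in\Bcal$ and $n>0$, and let $C$ be the cone of $f[-n]$. Then $C\in\Dcal^{\geq0}$, and $Y\ra C$ is an embedding which annihilates $f$. Composing it with an embedding of $C$ into some $Y'\in\Bcal$ gives the required monomorphism.
\end{proof}

A weighted projective line is derived equivalent to a canonical algebra. Thus we obtain the statement conjectured in \cite[Section 5]{Sun}.

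\begin{corollary}
Let $\X$ be a weighted projective line of any type. The inclusion of the heart of a bounded t-structure in $\Dcal^b(\coh\X)$ extends to a derived equivalence if and only if the Serre functor is right t-exact.
\end{corollary}

\begin{remark}
Theorem \ref{serre} fails for algebras of global dimension two. The tensor product of the Kronecker algebra with the path algebra of $A_2$ is derived equivalent to the category of morphisms in $\coh\mathbb{P}^1$. Tilt the latter at the torsion pair formed by the objects $(0\ra X)$ and the objects $(X\ra0)$. The Serre functor sends $(0\ra X)$ to $(X(-2)\xrightarrow{1}X(-2))[1]$ and $(X\ra0)[1]$ to $(0\ra X(-2))[3]$, so it is right t-exact. However, the heart is $\coh\mathbb{P}^1\times\coh\mathbb{P}^1$, whose derived category is not connected. Other examples in which the criterion fails are given in \cite{SR2}.
\end{remark}

\section{Bounded t-structures which are not induced}

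Call a t-structure \emph{properly induced} if it is compatible with an admissible subcategory $\Ycal$ such that $0\neq\Ycal\neq\Dcal$. The two alternatives of Corollary \ref{dich} overlap, and in this section we decide when the second one is needed. Let $r$ be the number of simple $A$-modules.

\begin{theorem}\label{sharp}
Let $A$ be a connected piecewise hereditary algebra over a field, with $r\geq2$. Every bounded t-structure in $\Dcal^b(A)$ is properly induced if and only if $A$ is derived equivalent to a hereditary algebra which is of finite representation type, or is tame with $r\geq3$.
\end{theorem}

The proof occupies the next three propositions. In the first, finite type is already covered by \cite{LV}, and over an algebraically closed field the tame case can be deduced from \cite{Sun}. We use the description of modules over tame hereditary algebras in \cite{DR}.

\begin{proposition}\label{pos}
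Let $\Hcal=\fdmod\Lambda$, where $\Lambda$ is of finite type with $r\geq2$ or tame with $r\geq3$. Then every bounded t-structure is properly induced.
\end{proposition}

\begin{proof}
By Corollary \ref{dich} we may assume that $T$ is the HRS-tilt at a torsion pair $(\Tcal,\Fcal)$. Suppose that some indecomposable $E\in\Dcal^{\leq0}$ has $\tau E\in\Dcal^{\geq1}$. Then $\Hom(E,\Dcal^{\leq-1})=0$ by Serre duality, so $E$ is exceptional and Lemma \ref{compat}(2) applies. We therefore assume that there is no such $E$.

Then $\Tcal$ contains no indecomposable preprojective module. Otherwise we could choose one, $E$, without proper predecessors in $\Tcal$, and $\tau E$ would lie in $\Fcal$ or in $\Hcal[-1]$. Dually, $\Fcal$ contains no indecomposable preinjective module. In finite type this is absurd, so $\Lambda$ is tame.

The torsion part of a regular module is now regular, so each simple regular module lies in $\Tcal$ or in $\Fcal$. Since $r\geq3$, there is a tube of rank at least two. Let $S$ be a simple regular module in it; then $S$ is exceptional. By our assumption, the whole tube lies in $\Tcal$ or in $\Fcal$.

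Suppose that it lies in $\Tcal$. A subobject of $S$ in $\Bcal$ is a map $J\ra S$ with $J\in\Tcal$ and kernel in $\Fcal$. Summands of $J$ outside the tube are regular or preinjective, so they lie in the kernel and hence vanish. The kernel then belongs to the tube, so it vanishes too. Thus $S$ is simple in $\Bcal$. Dually, if the tube lies in $\Fcal$, then $S[1]$ is simple in $\Bcal$. In both cases Lemma \ref{compat}(1) applies.
\end{proof}

\begin{proposition}\label{wild}
Let $\Hcal=\fdmod\Lambda$, where $\Lambda$ is wild, or tame with $r=2$. The HRS-tilt whose torsion class consists of the preinjective modules is not properly induced.
\end{proposition}

\begin{proof}
The torsion pair splits and $\tau\Bcal=\Bcal$. So $\Bcal$ is hereditary, every object of $\Dcal$ is a sum of shifts of objects of $\Bcal$, and \eqref{five} is available with $\Bcal$ in place of $\Hcal$.

Every simple object $S$ of $\Bcal$ is $\tau$-periodic. Otherwise the $\tau^iS$ are non-isomorphic simple objects, and by Serre duality the Euler form $\chi(\tau^iS,\tau^jS)$ is nonzero exactly for $j=i$ and $j=i+1$. Their classes would then be linearly independent, although $K_0(\Dcal)$ has finite rank. If $\Lambda$ is wild, there are no periodic objects in $\Bcal$: these would be shifts of regular modules, and the sum over an orbit would give a positive radical vector of the quadratic form. So in the wild case $\Bcal$ has no simple objects.

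Suppose that $T$ is compatible with $\Ycal$, where $0\neq\Ycal\neq\Dcal$, and let $\Scal$ be the Serre subcategory $\Ycal\cap\Bcal$. If $r=2$, then $\Ycal$ is generated by one exceptional object $E\in\Bcal$, which must be simple and hence periodic. This is impossible when $\Lambda$ is tame, as all tubes have rank one. So let $\Lambda$ be wild.

We claim that $\Scal$ has no nonzero projective object $P$ (compare \cite[Proposition 6.4]{SR2}). Otherwise let $I$ be the image of $P$ under the Serre functor of $\Ycal$. Then $I\in\Scal$, and $\Hom(-,I)=\Hom(P,-)^*$ on $\Scal$. Among the images of nonzero maps $P\ra I$, choose $S$ with $\dim\Hom(P,S)$ minimal. If $0\neq S'\subsetneq S$, then $\Hom(P,S')\neq0$ and $\Hom(P,S/S')\neq0$, so the image of a nonzero map $P\ra S'$ contradicts minimality. Hence $S$ is simple, which is impossible.

Let $X\in\Scal$ and $Z\in{}^\perp\Ycal\cap\Bcal$. The image of a map $X\ra Z$ lies in $\Scal$, and it is projective there because it is a subobject of $Z$. So $\Hom(X,Z)=0$, and therefore $\Hom(\tau X,\Ycal^\perp\cap\Bcal)=0$. Apply \eqref{five} to $M=\tau X$. The map $M\ra Q$ vanishes, so $Q\cong K'$ and $Q'\subset K$ both lie in $\Scal\cap\Ycal^\perp=0$. Thus $\tau X\in\Scal$, and $\Se\Ycal\subset\Ycal$. By Serre duality $\Hom(\Ycal,{}^\perp\Ycal)=0$, contradicting the connectedness of $A$.
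\end{proof}

We turn to $\Hcal=\coh\X$, and first recall the Riemann--Roch formula in the form we need. The Euler form $\chi$ on $K_\Q=K_0(\Dcal)\otimes\Q$ is nondegenerate. The sum of the simple objects of a tube is $\chi$-orthogonal to all torsion sheaves and pairs positively with nonzero bundles. So these sums are positive multiples of one class $\delta$, which satisfies $\chi(-,\delta)=\rk=-\chi(\delta,-)$.

Let $U'$ be the span of the classes $[S]-[\tau S]$ with $S$ simple. On a class $\sum a_j[\tau^jS]$ from one tube, the quadratic form is a positive multiple of $\sum(a_j-a_{j+1})^2$. Hence it is positive definite on $U'$, and $\Ker(\rk)=U'\oplus\Q\delta$. Since $U'$ is $\tau$-stable, its left and right orthogonals coincide. They form a plane $U$ containing $\delta$, and $K_\Q=U\oplus U'$. Choose $u\in U$ of rank one, put $\kappa=-\chi(u,u)$, and define $\deg x$ and $x'\in U'$ by
\[x=(\rk x)u+(\deg x)\delta+x'.\]
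Nonzero torsion sheaves have positive degree, and $\deg\tau x=\deg x+2\kappa\rk x$. The case $\kappa<0$ is the domestic one, in which $\coh\X$ is derived equivalent to a tame hereditary algebra (\cite{LP,AK}).

Fix an irrational number $\mu$ and put $\theta=\deg-\mu\rk$. On $K_\Q\otimes\R$ we have
\begin{equation}\label{RR}
\chi(x,y)=\theta(y)\rk x-\theta(x)\rk y-\kappa\rk x\rk y+\chi(x',y').
\end{equation}
Harder--Narasimhan filtrations give a torsion pair $(\Tcal,\Fcal)$, where $X\in\Tcal$ if $\theta>0$ on all nonzero quotients of $X$, and $X\in\Fcal$ if $\theta<0$ on all nonzero subobjects. The class $\Fcal$ consists of bundles, and $\theta$ is positive on the nonzero objects of the tilted heart $\Bcal$. On sheaves of bounded rank, $\theta$ takes only finitely many values in any bounded interval.

\begin{proposition}\label{curve}
If $\kappa\geq0$, the HRS-tilt at $(\Tcal,\Fcal)$ is not properly induced.
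\end{proposition}

\begin{proof}
Write $X_\Tcal$ and $X_\Fcal$ for the torsion and torsion-free parts of a sheaf $X$.

\emph{Step 1: each $v\in U\cap K_0(\Dcal)$ of positive rank is the class of an object of $\Tcal$ or of $\Fcal$.}
The class $v$ differs from a positive multiple of the class of a rank one bundle by an integral combination of simple sheaves. By Lemma \ref{gen} it is therefore the class of a sheaf $X$. Choose $X$ with $\theta(X_\Tcal)$ minimal. Suppose that $0\ra X_\Fcal\ra X'\ra X_\Tcal\ra0$ is a nonsplit sequence. Then $X'_\Tcal=H^0X'$ is the kernel in $\Bcal$ of a nonzero map $X_\Tcal\ra X_\Fcal[1]$, which contradicts minimality. Hence $\chi(X_\Tcal,X_\Fcal)=0$. The components of $[X_\Tcal]$ and $[X_\Fcal]$ in $U'$ are opposite, so by \eqref{RR} this number is negative unless $X_\Tcal=0$ or $X_\Fcal=0$. This proves the claim.

As $\mu$ is irrational, it follows that there are sequences $L_j\in\Tcal$ and $M_j\in\Fcal$, of positive rank and with classes in $U$, such that $\theta(L_j)\ra0$ and $\theta(M_j)\ra0$. Suppose now that $T$ is compatible with $\Ycal=\Dcal_\Wcal$.

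\emph{Step 2: no nonzero injective object $I$ of $\Wcal$ lies in $\Fcal$.}
Otherwise $\chi(L_j,I)<0$ by \eqref{RR}, so there is a nonzero map $L_j\ra I[1]$. Its image $J$ in $\Bcal$ satisfies $0<\theta(J)\leq\theta(L_j)$. By Lemma \ref{compat}, its cokernel is $I_1[1]$ with $I_1\in\Fcal\cap\Wcal$. For the corresponding map $f\colon I\ra I_1$ we have $J=(\Ker f)[1]\oplus\Coker f$, with $\Coker f\in\Tcal$. The image of $f$ is injective in $\Wcal$, so $\Coker f$ is a summand of $I_1$ and vanishes. Thus $\theta(J)=-\theta(\Ker f)$ with $\rk\Ker f\leq\rk I$. Such values cannot be positive and tend to zero.

\emph{Step 3.}
Apply \eqref{five} to $M=M_j$. Both $K[1]\oplus K'$ and $Q[1]\oplus Q'[2]$ lie in $\Dcal^{\geq0}$. Hence $Q'=0$, the objects $K$ and $Q$ lie in $\Fcal$, and $K[1]\oplus K'_\Tcal$ is a subobject of $M_j[1]$ in $\Bcal$. In particular $\theta(K'_\Tcal)\leq-\theta(M_j)$. Now $K'$ is injective in $\Wcal$. There are finitely many indecomposable injectives, and each has a nonzero torsion part by Step 2. So $K'=0$ for large $j$, and we have exact sequences $0\ra K\ra M_j\ra Q\ra0$ in $\Fcal$.

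Let $\pi$ be the projection of $K_\Q$ onto $K_0(\Ycal)\otimes\Q$ along $K_0(\Ycal^\perp)\otimes\Q$, so that $[K]=\pi[M_j]$. The classes $[M_j]/\rk M_j$ converge to $v=u+\mu\delta$. Put $x=\pi v$ and $y=v-x$. Passing to the limit gives
\[\theta(x)=\theta(y)=0,\qquad \rk x\geq0,\qquad\rk y\geq0,\qquad\chi(x,y)=0 .\]
Since $y'=-x'$, formula \eqref{RR} forces $x'=0$. As $\theta(x)=0$, we get $x=\lambda v$, and $\lambda\in\{0,1\}$ because $\pi$ is idempotent. Since $\pi$ is rational and $\mu$ is not, $\pi u=\lambda u$ and $\pi\delta=\lambda\delta$.

If $\lambda=1$, then $\chi(u,Z)=\chi(\delta,Z)=0$ for all $Z\in\Wcal^\perp$. So $Z$ has rank and degree zero, and $\Ycal=\Dcal$. If $\lambda=0$, then $\chi(X,u)=\chi(X,\delta)=0$ for all $X\in\Wcal$, and likewise $\Ycal=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The algebra $A$ is derived equivalent to a connected hereditary algebra or to an exceptional curve with $\kappa\geq0$. Propositions \ref{pos}, \ref{wild} and \ref{curve} cover all these cases.
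\end{proof}

By Corollary \ref{chains}, the filtration of Theorem \ref{main} can be refined until no factor is properly induced. The derived categories themselves satisfy a Jordan--H\"older theorem (\cite{AKL}), so one might expect the resulting factors to be unique. They are not.

\begin{example}
Let $\K$ be algebraically closed, and let $\Lambda$ be the path algebra of the quiver with two arrows $1\ra2$, two arrows $2\ra3$ and one arrow $1\ra3$. Let $S$ and $M$ be the exceptional representations of dimension vectors $(0,1,0)$ and $(1,0,1)$. There are no nonzero maps between them, and $\chi(S,M)=\chi(M,S)=-2$.

Tilt at the smallest torsion class $\Tcal$ containing $S$ and $M$. A nonzero map from an object of $\Tcal$ to $S$ or to $M$ is surjective with kernel in $\Tcal$ (\cite{As}), so both are simple in $\Bcal$. Thus $T$ is compatible with $\thick S$ and with $\thick M$. The two simple objects extend each other in both directions, so $\Bcal$ is not a length category (\cite[Lemma 6.1]{LV}). Hence the t-structures on $S^\perp$ and $M^\perp$ do not have length hearts. As these categories have rank two, neither t-structure is properly induced.

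The groups $K_0(S^\perp)$ and $K_0(M^\perp)$ have bases $(1,0,0),(0,2,1)$ and $(2,1,0),(0,0,1)$. In these bases the quadratic forms are $x^2-5xy+y^2$ and $x^2-4xy+y^2$, which have different discriminants. So $T$ has two composition series whose factors are not even equivalent as triangulated categories.
\end{example}

\end{document}
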